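\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}
\title[Homology cells and $2$-adic congruences]{Compactification of integral and rational homology cells, and $2$-adic congruences for Chern numbers}
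\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a smooth connected divisor in a compact K\"ahler manifold $M$ of dimension $n$. Fujita conjectured that $(M,D)\cong(\PP^n,\PP^{n-1})$ if $M\setminus D$ is a homology cell, and Li and Peternell proved this when $n+1$ is not divisible by $4$. We prove it when $n+1$ is not divisible by $2048$. When $n+1$ is not divisible by $4$, we show that $M\cong\PP^n$ even if $M\setminus D$ is only a rational homology cell.
\end{abstract}

\maketitle

\section{Introduction}
Problem 27 of Hirzebruch's list \cite{Hi54} asks for all compactifications of $\C^n$ with second Betti number one. This note concerns the case of a smooth boundary, with $\C^n$ replaced by a manifold of which only the homology is known.

By a \emph{K\"ahler smooth compactification} of a complex manifold $U$ of dimension $n\ge2$ we mean a compact K\"ahler manifold $M$ with a smooth connected divisor $D$ such that $M\setminus D\cong U$. The pair $(\PP^n,\PP^{n-1})$, with $\PP^{n-1}$ a hyperplane, is called \emph{standard}. Low-dimensional cases were studied by van de Ven \cite{vdV} and by Brenton and Morrow \cite{BM}. Chi Li and Zhou \cite{LZ} proved that every K\"ahler smooth compactification of $\C^n$ is standard, and Wang \cite{Wa} extended their method to complements of smooth hypersurfaces in $\PP^n$. These two results use the biholomorphism type of $U$. Fujita \cite{Fu} expected its homology to suffice.

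\begin{definition}
Let $\Bbbk$ be $\Z$, $\mathbb F_2$ or $\Q$. We call $U$ a \emph{$\Bbbk$-homology cell} if $\widetilde H_*(U;\Bbbk)=0$.
\end{definition}

\begin{conjecture}[Fujita]\label{conj}
Every K\"ahler smooth compactification of a $\Z$-homology cell is standard.
\end{conjecture}

By Lefschetz duality this is Conjecture $(\mathrm B_n)$ of \cite{Fu}. Its restriction to contractible $U$ is Conjecture $(\mathrm A_n)$. It holds for $n\le7$ by work of Fujita \cite{Fu} and of Libgober and Wood \cite{LW}; see also \cite{De}. Peternell \cite{Pe} proved that $c_1(M)$ is $(n+1)[D]$ or $\frac12(n+1)[D]$, which settles the even dimensions. Ping Li added the dimensions $n\equiv1\pmod4$, using a homotopy equivalence between $M$ and $\PP^n$. Their joint paper \cite{LP} thus establishes the conjecture for $n\not\equiv3\pmod4$.

\emph{Our main result} covers all but one of the $512$ residue classes modulo $2048$ which they left open.

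\begin{theorem}\label{main}
Let $(M,D)$ be a K\"ahler smooth compactification of an $n$-dimensional $\Z$-homology cell. If $n\not\equiv-1\pmod{2048}$, then $M\cong\PP^n$ and $D$ is a hyperplane.
\end{theorem}

\begin{corollary}
A contractible complex manifold of dimension $n\not\equiv-1\pmod{2048}$ which has a K\"ahler smooth compactification is biholomorphic to $\C^n$. In particular, this holds for all $n\le2046$.
\end{corollary}

Our second result shows that, in the dimensions treated in \cite{LP}, the homology of $U$ may contain arbitrary torsion.

\begin{theorem}\label{rational}
Let $(M,D)$ be a K\"ahler smooth compactification of an $n$-dimensional $\Q$-homology cell $U$.
\begin{enumerate}
\item If $n\equiv1\pmod4$, then $(M,D)$ is standard.
\item If $n$ is even, then $M\cong\PP^n$ and $D$ is a hyperplane or a smooth quadric.
\item If $n\equiv3\pmod8$ and $D^n$ is odd, then $(M,D)$ is standard. The condition on $D^n$ holds if $U$ is an $\mathbb F_2$-homology cell.
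\end{enumerate}
\end{theorem}

\begin{remark}
The quadric in (2) does occur, since its complement retracts onto $\mathbb{RP}^n$. Part (2) only requires carrying out Peternell's computation over $\Q$. Part (1) needs a different argument from that of \cite{LP}, because the homotopy type of $M$ is no longer known in advance. We do not prove Conjecture \ref{conj} for $n\equiv-1\pmod{2048}$.
\end{remark}

Li and Peternell proposed in \cite[\S5]{LP} to attack the open case through the equations given by the $\chi_y$-genera of $M$ and $D$. We follow this proposal. For large $n$, the first few equations involve only the lowest and the highest Chern classes, and they have too many unknowns. We show that $K$-theory relates the two groups of unknowns $2$-adically: up to controlled errors, they are given by the positive and negative power sums of one weighted set of integers. Elementary congruences between powers of odd numbers then supply the missing relations.

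Section \ref{prelim} collects the topological facts we need. Section \ref{identities} derives the Chern number identities, and Section \ref{key} the $2$-adic description of the Chern classes. The theorems are proved in Section \ref{proofs}. Section \ref{remaining} records what the method gives in the remaining dimensions.

\section{Preliminaries}\label{prelim}
Throughout we put
\[N=n+1,\qquad x=c_1(\mathcal O_M(D)),\qquad d=x^n[M].\]
We use the theorem of Kobayashi and Ochiai \cite{KO}: if $c_1(M)=kh$ with $h$ an ample integral class and $k\ge N$, then $k=N$, $M\cong\PP^n$, and $h$ is the hyperplane class.

For $\Bbbk=\Z$ the following lemma is due to Fujita \cite[Thm 2]{Fu}; see also \cite[\S2]{LP}.

\begin{lemma}\label{ring}
Let $(M,D)$ be a K\"ahler smooth compactification of a $\Bbbk$-homology cell $U$. Then $x$ is ample, $d$ is a unit in $\Bbbk$, and
\[H^*(M;\Q)=\Q[x]/(x^{n+1}),\qquad H^*(D;\Q)=\Q[x]/(x^n).\]
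\end{lemma}

\begin{proof}
We have $H^k(M,D;\Bbbk)\cong H_{2n-k}(U;\Bbbk)=0$ for $k<2n$, so restriction to $D$ is bijective in degrees at most $2n-2$. The Gysin sequence shows that $H^k(D;\Bbbk)\to H^{k+2}(M;\Bbbk)$ is bijective for $k\ge0$. Hence multiplication by $x$ is an isomorphism $H^k(M;\Bbbk)\to H^{k+2}(M;\Bbbk)$ for $0\le k\le 2n-2$, and $d$ is a unit in $\Bbbk$.

The homology of $U$ is finitely generated, so $U$ is in any case a $\Q$-homology cell, and the above applies to $\Q$. Thus $b_2(M)=1$, and the effective class $x$ is a positive multiple of a K\"ahler class. A nonzero holomorphic one-form $\omega$ would give a nonzero class $[i\omega\wedge\bar\omega]\in\mathbb Rx$ of square zero, which is impossible. So $b_1(M)=0$, and all odd Betti numbers vanish.
\end{proof}

The next lemma is a consequence of Wu's formula, in the spirit of \cite{Ma}.

\begin{lemma}\label{wu}
Let $X$ be a compact complex manifold of complex dimension $2k$ with $c_1(X)\equiv0\pmod2$. Then $y\,c_{2k-1}[X]$ is even for every $y\in H^2(X;\Z)$.
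\end{lemma}

\begin{proof}
We work modulo $2$. Let $V$ be the total Wu class, so that $c(X)=\Sq V$ and $\int\Sq u=\int Vu$ for all $u$ \cite[\S11]{MS}. The components of $V$ are polynomials in Chern classes. They therefore have even degree and are killed by $\Sq^1$, whence $\Sq^2(V^2)=0$.

The class $\bar y=y+y^2+y^4+\cdots$ satisfies $\Sq\bar y=y$, so
\[\int y\,c(X)=\int\Sq(\bar yV)=\sum_{j\ge0}\int y^{2^j}V^2.\]
The term $j=0$ vanishes because $V^2$ lies in degrees divisible by $4$. For $j\ge1$ we have $y^{2^j}V^2=\Sq^2(y^{2^j-1}V^2)$. Its integral vanishes because the second Wu class is $c_1(X)=0$.
\end{proof}

\section{Chern number identities}\label{identities}
Let $(M,D)$ be as in Theorem \ref{rational}. Write $c(M)/(1+x)=\sum_{k=0}^n\gamma_kx^k$ with $\gamma_k\in\Q$, and factor this polynomial as $\prod_{i=1}^n(1+w_ix)$ with $w_i\in\C$. By adjunction $c_k(D)=\gamma_kx^k$. Moreover
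\[d\,w_1\cdots w_n=d\gamma_n=c_n[M]-c_{n-1}[D]=1.\]
Put $w_0=1$ and $p_k=\sum_{i=0}^nw_i^k$. Thus $p_0=N$, and $\ch_k(TM)=p_kx^k/k!$ for $k\ge1$. The highest Chern classes are encoded in
\[E(z)=\prod_{i=1}^n\Big(1+\frac z{w_i}\Big)=\sum_k E_kz^k,\qquad F(z)=(1+z)E(z)=\sum_k F_kz^k,\]
since $E_k=d\gamma_{n-k}$. In particular $E_1=n$ and $E_2=x\,c_{n-2}[D]$.

By Lemma \ref{ring}, $M$ and $D$ have the Hodge numbers of $\PP^n$ and $\PP^{n-1}$. Apply the Hirzebruch--Riemann--Roch formula for the $\chi_y$-genus \cite{Hi66} with $y=-e^{-2\sigma}$, and rescale the Chern roots by $2$. Since $d\prod w_i=1$, this gives
\begin{equation}\label{res}
\begin{split}
\Res_{t=0}\prod_{i=0}^n\frac{\sinh(w_it+\sigma)}{\sinh w_it}\,dt&=\sinh N\sigma,\\
\Res_{t=0}\prod_{i=1}^n\frac{\sinh(w_it+\sigma)}{\sinh w_it}\,dt&=\sinh n\sigma.
\end{split}
\end{equation}
Let $\Phi$ be the first product. The identity $\sinh t/\sinh(t+\sigma)=\cosh\sigma-\sinh\sigma\coth(t+\sigma)$ turns the second equation into
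\[\Res_{t=0}\Phi\coth(t+\sigma)\,dt=\cosh N\sigma.\]

Now substitute $t=\sigma/z$, so that the residue becomes $\sigma$ times the coefficient of $z^1$. Put
\[u=1+z^{-1},\qquad h_k=\sum_{j<k}\binom kjp_jz^{-j}.\]
From $\log\frac{\sinh t}t=\frac{t^2}6-\frac{t^4}{180}+\frac{t^6}{2835}-\cdots$ we get $\Phi=F(z)\sum_kX_k\sigma^k$, where
\[X_0=1,\quad X_2=\frac{h_2}6,\quad X_4=\frac{h_2^2}{72}-\frac{h_4}{180},\quad X_6=\frac{h_2^3}{1296}-\frac{h_2h_4}{1080}+\frac{h_6}{2835}.\]
Denote the coefficient of $z^j$ by $[z^j]$, and set $X_k=0$ for $k<0$. For $k=0,2,4,6$ we obtain
\begin{gather}
[z^1]\,FX_k=\frac{N^{k+1}}{(k+1)!},\label{M}\\
[z^0]\,EX_k+[z^1]\,F\Big(\frac u3X_{k-2}-\frac{u^3}{45}X_{k-4}+\frac{2u^5}{945}X_{k-6}\Big)=\frac{N^k}{k!}.\label{D}
\end{gather}

The case $k=2$ amounts to the identity of Libgober and Wood \cite{LW} for $M$ and $D$. It yields Peternell's dichotomy \cite{Pe,LP}.

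\begin{lemma}\label{dichotomy}
Either $(M,D)$ is standard, or
\[p_1=N/2,\qquad F_1=N,\qquad F_2=nN,\qquad E_2=n^2.\]
\end{lemma}

\begin{proof}
We have $F_1=E_1+1=N$. For $k=2$, equations \eqref{M} and \eqref{D} read $2p_1F_2=nN^2$ and $2F_2=n(3N-2p_1)$. Hence $(p_1-N)(2p_1-N)=0$. If $p_1=N$, the pair is standard by \cite{KO}. Otherwise $F_2=nN$ and $E_2=F_2-E_1=n^2$.
\end{proof}

For a non-standard pair we have $h_2=Nu$ and $E_3=F_3-n^2$. The two equations for $k=4$ then become
\begin{gather}
8p_3F_4+(12p_2-5N^2)F_3=N^2(2-9N+10N^2-3N^3),\label{M4}\\
\begin{split}
4p_3(n^2-F_3)={}&6n^2p_2+(12-10N)F_3+4F_4\\
&-N(9-24N+20N^2-5N^3).
\end{split}\label{D4}
\end{gather}

\section{A key proposition}\label{key}
In this section we assume that $(M,D)$ is non-standard, that $d$ is odd, and that $4\mid N$. Put $s=N/2-1$. From now on, divisibility and congruences refer to the ring $\Z_2$ of $2$-adic integers, and $\ord$ denotes its valuation.

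A finitely supported family $\xi=(\xi_a)$ of $2$-adic integers, indexed by the nonzero integers, is called \emph{admissible} if it is a $\Z_2$-linear combination of the families
\[\delta_{3a}-\delta_a\quad\text{and}\quad\delta_{-a}-\delta_a.\]
Here $\delta_a$ is the indicator function of $a$. Note that $\sum_{a\text{ odd}}\xi_a=\sum_{a\text{ even}}\xi_a=0$.

The following is a $2$-adic form of the computation of the $J$-group of $\PP^n$ by Atiyah--Todd \cite{AT} and Adams--Walker \cite{AW}. We give a direct proof.

\begin{proposition}\label{measure}
There are an admissible $\xi$ and $c\in\Z_2$ such that
\[\ch(TM)+1=Ne^x+\sum_a\xi_ae^{ax}+cx^n\qquad\text{in }\Q_2[x]/(x^N).\]
\end{proposition}

\begin{proof}
Put $\epsilon=e^x-1$ and $\mathcal K=\Z_2[\epsilon]\subset\Q_2[x]/(x^N)$. By Riemann--Roch, the numbers $\int\epsilon^j\td(M)$ and $\int\epsilon^j\ch(TM)\td(M)$ are integers, and $\int\epsilon^n\td(M)=d$ is a unit. Taking $j=n,n-1,\dots,0$ in turn shows that $\ch(TM)\in\mathcal K$. Write $\td(M)=(x/(1-e^{-x}))^N\sum b_k\epsilon^k$. Then
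\[\int_M\epsilon^j\td(M)=d\sum_kb_k\int_{\PP^n}\epsilon^{j+k}\td(\PP^n),\]
and the same induction gives $b_k\in\Z_2$.

For $\zeta=\sum\zeta_kx^k$, the $\hat A$-class is defined by
\[\log\hat A(\zeta)=-\sum_{k\ge1}\frac{\mathrm{Ber}_{2k}}{2k}\zeta_{2k}x^{2k},\]
where $\mathrm{Ber}_{2k}$ is the Bernoulli number. Let $\eta=\ch(TM)+1-Ne^x\in\mathcal K$. Then $\hat A(\eta)=e^{Nx/4}\sum b_k\epsilon^k$ lies in $\mathcal K$ and is even in $x$. It therefore belongs to the group
\[\mathcal G=1+Z\,\Z_2[Z],\qquad Z=e^x-2+e^{-x},\]
which is closed under taking $\Z_2$-powers.

For $1\le k\le s$, let $g_k=\epsilon Z^{k-1}$ and $\eta^{(k)}=g_k(3x)-g_k(x)$. This is an integral combination of the classes $e^{3ax}-e^{ax}$, whose $\hat A$-classes $3/(1+e^{ax}+e^{-ax})$ lie in $\mathcal G$. The even part of $g_k$ is $Z^k/2$, so
\[\hat A(\eta^{(k)})=1-\frac{(3^{2k}-1)\mathrm{Ber}_{2k}}{4k}Z^k+\cdots.\]
The displayed coefficient is a unit, because $\ord(3^{2k}-1)=\ord k+3$ and $\ord\mathrm{Ber}_{2k}=-1$. Subtracting suitable $\Z_2$-multiples of $\eta^{(1)},\dots,\eta^{(s)}$ from $\eta$, we obtain $\eta'\in\mathcal K$ with $\hat A(\eta')=1$ and constant term zero. Thus $\eta'$ is odd in $x$.

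Write $\eta'=f_0(Z)+\epsilon f_1(Z)$ with polynomials $f_0,f_1$ over $\Z_2$ of degree at most $s$. Oddness means that $f_0+Zf_1/2\equiv0\pmod{Z^{s+1}}$. Hence $f_1=2f+cZ^s$ and $f_0=-Zf$, with $f\in\Z_2[Z]$ and $c\in\Z_2$. It follows that
\[\eta'=(e^x-e^{-x})f(Z)+cx^n.\]
The first summand is a $\Z_2$-combination of the classes $e^{-ax}-e^{ax}$.
\end{proof}

Fix such a $\xi$ and define
\begin{gather*}
A_k=N+\sum_{a\text{ odd}}\xi_aa^k\quad(k\in\Z),\qquad B_k=\sum_{a\text{ even}}\xi_aa^k\quad(k\ge1),\\
C=\prod_{a\text{ odd}}a^{\xi_a},\qquad\lambda=\log C=\sum_{a\text{ odd}}\xi_a\log a,
\end{gather*}
where $\log\colon\Z_2^\times\to4\Z_2$ is the $2$-adic logarithm. Then
\begin{equation}\label{basic}
\begin{gathered}
p_k=A_k+B_k\quad(1\le k<n),\\
A_0=N,\qquad A_{k+2}\equiv A_k\pmod8,\qquad4\mid B_1,\qquad32\mid B_2.
\end{gathered}
\end{equation}
We also need two power series over $\Z_2$:
\begin{align*}
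\Pi(z)&=(1+z)^N\prod_{a\text{ odd}}(1+z/a)^{\xi_a}=\sum_k\Pi_kz^k,\\
\psi(x)&=\prod_{a\text{ even}}(1+ax)^{\xi_a}=\sum_j\psi_jx^j.
\end{align*}
Newton's identities give
\begin{equation}\label{newton}
k\Pi_k=\sum_{i=1}^k(-1)^{i-1}A_{-i}\Pi_{k-i}.
\end{equation}
For even $a$, both $(1+3ax)/(1+ax)$ and $(1-ax)/(1+ax)$ lie in $1+4x\Z_2[[2x]]$. Hence
\begin{equation}\label{psi}
\ord\psi_j\ge j+1\qquad(j\ge1).
\end{equation}

The first consequence of Proposition \ref{measure} expresses the highest Chern classes through the numbers $A_{-k}$.

\begin{lemma}\label{top}
Modulo $(n-1)!$ we have
\begin{align}
1&\equiv dC\sum_{j\ge0}\psi_j\sum_{i=0}^j(-1)^{j-i}\Pi_i,\label{top0}\\
F_k&\equiv dC\sum_{j\ge0}\psi_j\Pi_{k+j}\qquad(1\le k\le n).\label{topk}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi(X)=\prod_{a\text{ odd}}(1+(a-1)X)^{\xi_a}=\sum\phi_iX^i$, so that $2^i\mid\phi_i$. Since $\sum_{a\text{ odd}}\xi_a=0$, we have
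\[\phi\Big(\frac x{1+x}\Big)=\prod_{a\text{ odd}}(1+ax)^{\xi_a},\qquad(1+z)^n\phi\Big(\frac1{1+z}\Big)=\frac{C\,\Pi(z)}{1+z}.\]
These identities are clear for integral exponents and extend by continuity.

By Proposition \ref{measure}, $\sum\gamma_kx^k$ agrees modulo $x^N$ with $(1+x)^n\phi(\frac x{1+x})\psi(x)$, up to the term $\pm(n-1)!\,cx^n$. For $i\le n$, the coefficient of $x^{n-k}$ in $(1+x)^{n-i}x^{i+j}$ is $\binom{n-i}{k+j}$. For $i>n$, the number $\phi_i$ is divisible by $(n-1)!$. So for $0\le k\le n$,
\[E_k=d\gamma_{n-k}\equiv d\sum_{i,j\ge0}\phi_i\psi_j\binom{n-i}{k+j}=dC\sum_{j\ge0}\psi_j\,[z^{k+j}]\frac{\Pi(z)}{1+z}.\]
Now use $E_0=1$ and $F_k=E_k+E_{k-1}$.
\end{proof}

The second consequence comes from expanding $\chi_y(D)$ at $y=1$, where it equals the signature.

\begin{lemma}\label{signature}
Suppose that $d=1$, and write $A_k'=A_k-N$.
\begin{enumerate}
\item We have $C^2\equiv1\pmod{4N}$, and hence $\lambda\equiv0\pmod{2N}$.
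\item If $4\mid A'_{-1}$, then $A_2'-B_2+3B_1+A_1'+\frac12A'_{-2}$ lies in the ideal generated by $2N$, $2A'_{-1}$ and $4A'_{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=\tanh t$, $R=\sinh^2t$, $f_a=\tanh(at)/T$, and
\[G=\prod_a(a/f_a)^{\xi_a},\qquad\Sigma_k=\sum_a\xi_af_a^k.\]
Divide the second equation in \eqref{res} by $\sinh^n\sigma$ and put $\theta=\coth\sigma$. Apart from the factor $\prod w_i^{-1}=d=1$, the residue depends only on $p_1,\dots,p_{n-1}$. By Proposition \ref{measure} the equation therefore becomes
\begin{equation}\label{theta}
\Res_{t=0}T^{-n}G\,(1+\theta T)^n\prod_a(1+\theta Tf_a)^{\xi_a}\,dt=1+\binom n2\theta^2+\cdots.
\end{equation}
For $g=\sum g_kR^k$ put $\Lambda_j(g)=\sum_kg_k\binom jk$. Since $R=T^2/(1-T^2)$ and $dt=dT/(1-T^2)$, we have $\Res T^{-2j-1}g\,dt=\Lambda_j(g)$ for $j\ge0$. The coefficients of $\theta^0$ and $\theta^2$ in \eqref{theta} thus give
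\begin{equation}\label{Lambda}
\Lambda_s(G-1)=0,\qquad
\Lambda_{s-1}\Big(\tbinom n2(G-1)+G\big(n\Sigma_1+\tfrac12\Sigma_1^2-\tfrac12\Sigma_2\big)\Big)=0.
\end{equation}

We claim that all $f_a$ lie in $\mathcal R=\Z_2[[2R]]$. For odd $a$, write $f_a$ as the quotient of $\sinh at/\sinh t$ by $\cosh at/\cosh t$. For even $a$, write it as the quotient of $\sinh at\coth t$ by $\cosh at$. All four functions are integral polynomials in $\cosh2t=1+2R$, and the two denominators equal $1$ at $R=0$. This proves the claim.

With $Y=4\sinh^2at\in4R\,\Z[4R]$ we have
\[f_{-a}=-f_a,\qquad f_{3a}=\Big(1+\frac2{1+Y}\Big)f_a,\qquad\frac{3f_a}{f_{3a}}=1+\frac{2Y}{3+Y}.\]
As $\xi$ is admissible, it follows that $G\in1+4\mathcal R$, $\Sigma_1\in2\mathcal R$ and $\Sigma_2\in4\mathcal R$.

For $g\in\mathcal R$ the series $\Lambda_j(g)$ converges for every $j\in\Z$, and
\[\Lambda_{j+N/2}(g)\equiv\Lambda_j(g)\pmod N.\]
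This follows from Vandermonde's identity, because $N$ divides $2^k\binom{N/2}i$ for $1\le i\le k$. Using also $n\equiv-1\pmod N$ and $\binom n2\equiv1\pmod{N/2}$, we deduce from \eqref{Lambda} that
\begin{gather}
\Lambda_{-1}(G)\equiv1\pmod{4N},\label{L1}\\
\Lambda_{-2}\Big(G-1-G\big(\Sigma_1+\tfrac12\Sigma_2-\tfrac12\Sigma_1^2\big)\Big)\equiv0\pmod{2N}.\label{L2}
\end{gather}

Now $\Lambda_{-1}(g)=g(-1)$ and $\Lambda_{-2}(g)=g(-1)-g'(-1)$. To expand the rational functions $f_a$ at $R=-1$, set $t=\tau+\pi i/2$. Then $R=-1-\tau^2+\cdots$, so $\Lambda_{-2}(g)$ is the sum of the coefficients of $1$ and $\tau^2$ in $g$. We have $f_a=\tanh\tau\coth a\tau$ for odd $a$, and $f_a=\tanh\tau\tanh a\tau$ for even $a$. Modulo $\tau^4$ this gives
\begin{gather*}
G=C^2\big(1-\tfrac13(A_2'-B_2)\tau^2\big),\qquad\Sigma_2=A'_{-2}\big(1-\tfrac23\tau^2\big),\\
\Sigma_1=A'_{-1}+\big(\tfrac13(A_1'-A'_{-1})+B_1\big)\tau^2.
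\end{gather*}
The formula for $G$ is again obtained first for integral exponents and then by continuity.

Part (1) follows from \eqref{L1}. For (2) we may replace $C^2$ by $1$ in \eqref{L2}. By \eqref{basic} we have $8\mid A_2'-B_2$, and the coefficient of $\tau^2$ in $\Sigma_1$ is even. So the contributions of $(G-1)\Sigma_1$, $\frac12(G-1)\Sigma_2$ and $\frac12G\Sigma_1^2$ lie in the stated ideal. What remains is
\[\Lambda_{-2}\big(G-1-\Sigma_1-\tfrac12\Sigma_2\big)\equiv-\tfrac13\big(A_2'-B_2+3B_1+A_1'+2A'_{-1}+\tfrac12A'_{-2}\big)\]
modulo $2N$, which proves (2).
\end{proof}

\section{Proof of main results}\label{proofs}

\subsection*{Proof of Theorem \ref{rational}}
\begin{proof}
Suppose that $(M,D)$ is not standard. By Lemma \ref{dichotomy}, $c_1(M)=\frac N2x$. So $M$ is Fano, hence simply connected, and $H^2(M;\Z)=\Z h$ with $h$ ample.

If $n$ is even, then $x=2kh$ and $c_1(M)=kNh$ for some $k\ge1$. By \cite{KO}, $M\cong\PP^n$ and $D$ is a quadric. This proves (2).

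If $n\equiv1\pmod4$, then $D$ has even dimension and $c_1(D)=\frac{n-1}2x$ is even. But $x\,c_{n-2}[D]=E_2=n^2$ is odd, contrary to Lemma \ref{wu}. This proves (1).

If $n=3$, then $c_1(D)=x|_D$ and $c_1^2[D]=E_2=9$. So $D\cong\PP^2$, and $x|_D$ is divisible by $3$. By the Lefschetz theorem, $H^2(M;\Z)\to H^2(D;\Z)$ is injective with torsion-free cokernel. Hence $c_1(M)=2x$ is divisible by $6$, contrary to \cite{KO}.

Finally let $n\ge7$, $4\mid N$, and let $d$ be odd. Then $16\mid(n-1)!$, so \eqref{topk} and \eqref{psi} give
\begin{equation}\label{first}
N=F_1\equiv dC(A_{-1}+\psi_1\Pi_2)\pmod8.
\end{equation}
Thus $4\mid A_{-1}$. By \eqref{basic}, $4$ divides $A_1+B_1=N/2$, and so $8\mid N$. This proves (3); its last assertion is contained in Lemma \ref{ring}.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
We need four congruences, valid for all $a\in\Z_2^\times$:
\begin{align}
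(a-1)(a^4-10a^2+9)&\equiv0&&\pmod{2^8},\label{K1}\\
a^6-35a^4+259a^2-225&\equiv0&&\pmod{2^{10}},\label{K2}\\
-3a^4+908a^2-905&\equiv12\log a&&\pmod{2^{11}},\label{K3}\\
2a^6-9a^4+786a^2-779&\equiv12\log a&&\pmod{2^{12}}.\label{K4}
\end{align}
To check them, write $a^2=1+8b$. The left sides of the first two are $64(a-1)b(b-1)$ and $512b(b-1)(b-3)$. The last two follow from
\[12\log a\equiv48b-192b^2+1024b^3-6144b^4\pmod{2^{12}}\]
and $b^4\equiv b^3\equiv b\pmod2$.

Summing such a congruence over odd $a$, with the weights $N\delta_1+\xi$, gives a congruence between the $A_k$ and $\lambda$. Before summing we may multiply by $a^k$ or replace $a$ by $1/a$. For example, \eqref{K2} gives
\begin{equation}\label{rec}
A_{k+6}-35A_{k+4}+259A_{k+2}-225A_k\equiv0\pmod{2^{10}}\qquad(k\in\Z).
\end{equation}

\begin{proof}
By Lemma \ref{ring}, $d=1$. Suppose that $(M,D)$ is not standard. The previous proof shows that $8\mid N$ and $4\mid A_{-1}$. Put
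\[v=\ord N,\qquad m=\min_{k\in\Z}\ord A_k\le v,\qquad Q_k=(-1)^{k-1}kF_k.\]
We must show that $v\ge11$. By \eqref{newton},
\begin{equation}\label{Pi}
\ord\Pi_k\ge m-\ord k\qquad(k\ge1).
\end{equation}

\smallskip\noindent\emph{Step 1: $m\ge3$ and $v\ge5$.}
By \eqref{basic}, $8\mid A_k$ for even $k$. Hence $\Pi_2=\frac12(A_{-1}^2-A_{-2})$ is even, and \eqref{first} gives $8\mid A_{-1}$. So $m\ge3$.

Multiply \eqref{topk} for $k=2$ by $2$. By \eqref{psi} and \eqref{Pi} we get $2nN\equiv-CA_{-2}\pmod{32}$. On the other hand $a^{-2}\equiv1-2\log a\pmod{32}$, so Lemma \ref{signature}(1) gives $A_{-2}\equiv N-2\lambda\equiv N\pmod{32}$. Thus $32\mid(2n+C)N$, and $v\ge5$.

It follows that $8$ divides $\psi_1=B_1=N/2-A_1$, and that $16$ divides $\psi_2=\frac12(B_1^2-B_2)$. Then \eqref{top0} gives $C\equiv1\pmod8$. Also $n\ge31$, so the modulus $(n-1)!$ in Lemma \ref{top} is divisible by $8N$.

\smallskip\noindent\emph{Step 2: comparison of $Q_k$ and $A_{-k}$.}
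We claim that
\begin{equation}\label{QA}
Q_k\equiv A_{-k}\quad\text{modulo}\quad
\begin{cases}2^{m+1},&k=1,3,5,\\2^{m+3},&k=2,4,\\2^{m+2},&k=6.\end{cases}
\end{equation}
By \eqref{topk} and \eqref{newton}, $Q_k-A_{-k}$ is, modulo $2^{m+3}$, a sum of unit multiples of the terms $k\psi_j\Pi_{k+j}$ with $j\ge1$ and $A_{-i}\Pi_{k-i}$ with $0<i<k$.

A term of the first kind has valuation at least $m+\ord k+\ord\psi_j-\ord(k+j)$. We know that $\ord\psi_1\ge3$, $\ord\psi_2\ge4$ and $\ord\psi_j\ge j+1$. For $k=1,\dots,6$ the valuation therefore exceeds $m$ by at least $2,3,1,4,1,2$, respectively.

A term of the second kind has valuation at least $\ord A_{-i}+3-\ord(k-i)$. This suffices except when $i=2$ and $k=4,6$. But $Q_1=N$ and $Q_2=2N-2N^2$, so the cases $k=1,2$ already give
\begin{equation}\label{A12}
A_{-1}\equiv N\pmod{2^{m+1}},\qquad A_{-2}\equiv2N\pmod{2^{m+3}}.
\end{equation}
In particular $\ord A_{-2}\ge m+1$, which deals with the two exceptions. This proves \eqref{QA}.

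Insert \eqref{A12} and $A_1+B_1=N/2$ into Lemma \ref{signature}(2). We get $B_2\equiv A_2-2A_1$, that is,
\begin{equation}\label{p2}
p_2\equiv2A_2-2A_1\pmod{2^{\min(m+2,\,v+1)}}.
\end{equation}

From now on we assume that $v\le10$, and derive a contradiction.

\smallskip\noindent\emph{Step 3: $m\ge v-1$.}
Put $\ell=\min(m+2,v)\le10$. Congruence \eqref{K3}, applied to $1/a$, gives
\[-3A_{-4}+908A_{-2}-905N\equiv-12\lambda\pmod{2^{11}}.\]
Hence $A_{-4}\equiv N\pmod{2^{\ell+1}}$. So $2^\ell$ divides $A_0,A_{-2},A_{-4}$, and by \eqref{rec} it divides $A_k$ for every even $k$. Consider the $2$-adic integers
\[\kappa=N/2^\ell,\qquad q=Q_4/2^\ell,\qquad\alpha=4A_1/2^\ell,\qquad\beta=4A_{-3}/2^\ell.\]
By \eqref{QA}, $q\equiv\kappa\pmod2$. By \eqref{p2} and \eqref{QA},
\[2p_2/2^\ell\equiv-\alpha,\qquad4Q_3/2^\ell\equiv\beta\]
modulo $2$, and even modulo $4$ if $m\ge v-1$.

Since $8\mid F_3$ and $32\mid N$, equations \eqref{D4} and \eqref{M4} give
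\begin{align}
4p_3&\equiv6p_2+4Q_3-Q_4-9N&&\pmod{2^{\ell+2}},\label{p3}\\
4p_3Q_4&\equiv8p_2Q_3&&\pmod{4N^2}.\notag
\end{align}
Eliminating $p_3$ and dividing by $2^{2\ell}$, we obtain
\begin{equation}\label{quad}
q(\alpha+\beta-q-\kappa)+\alpha\beta\equiv0
\end{equation}
modulo $2$, and modulo $4$ if $m\ge v-1$. In particular $\kappa(\alpha+\beta)+\alpha\beta$ is even.

If $\kappa$ is odd, this forces $\alpha$ and $\beta$ to be even. If $\kappa$ is even, then $\alpha\beta$ is even and $\ell=m+2<v$, so $m\le7$. Congruence \eqref{K1}, multiplied by $a^{-4}$, gives
\[A_1-10A_{-1}+9A_{-3}\equiv A_0-10A_{-2}+9A_{-4}\pmod{2^8}.\]
Reducing modulo $2^{m+1}$, we see that $\alpha+\beta$ is even. So $\alpha$ and $\beta$ are even in this case too.

Thus $2^{\ell-1}$ divides $A_1$ and $A_{-3}$, and by \eqref{A12} also $A_{-1}$. By \eqref{rec} it divides all $A_k$, so $m\ge\ell-1$. This means that $\ell=v$ and $m\ge v-1$.

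\smallskip\noindent\emph{Step 4: a parity relation.}
We now know that $N/2$ divides all $A_k$, and that $N$ divides those of even index. Put
\[\mu_1=2A_1/N,\qquad\mu_3=2A_{-3}/N,\qquad\mu_6=A_{-6}/N.\]
Congruence \eqref{quad} holds modulo $4$, with $q$ odd and $\alpha,\beta$ even. Hence
\[4A_1+4A_{-3}\equiv Q_4+N\pmod{4N}.\]
Together with \eqref{p3} this shows that $N\mid p_3$. Congruence \eqref{K4}, applied to $1/a$, gives $A_{-4}\equiv N+2A_{-6}\pmod{4N}$; here we use that $2N$ divides $A_{-2}$ and $\lambda$. Since $Q_4\equiv A_{-4}\pmod{4N}$, we conclude that
\begin{equation}\label{parity}
\mu_6\equiv1+\mu_1+\mu_3\pmod2.
\end{equation}
From \eqref{p2}, \eqref{QA} and \eqref{rec} with $k=-5$, we also have, modulo $2$,
\begin{equation}\label{table}
\frac{p_2}N\equiv\mu_1,\quad\frac{2Q_3}N\equiv\mu_3,\quad\frac{Q_4}N\equiv1,\quad\frac{2Q_5}N\equiv\mu_1+\mu_3,\quad\frac{Q_6}N\equiv\mu_6.
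\end{equation}

\smallskip\noindent\emph{Step 5: $p_4\equiv N\pmod{2N}$.}
Congruence \eqref{K3} gives $A_4\equiv N\pmod{2N}$. It remains to show that $2N\mid B_4$.

By \eqref{psi} and \eqref{Pi}, $2^{m+2}$ divides $\psi_j\Pi_i$ for $1\le i\le j$. So \eqref{top0} gives $C\psi(-1)\equiv1\pmod{2N}$. Taking logarithms,
\[\sum_{a\text{ even}}\xi_a\log(1-a)\equiv-\lambda\equiv0\pmod{2N}.\]
Now apply \eqref{K3} to $1-a$, and sum over even $a$ with the weights $\xi_a$. This yields
\[-3(B_4-4B_3+6B_2-4B_1)+908(B_2-2B_1)\equiv0\pmod{2N}.\]
Since $B_k=p_k-A_k$, the numbers $B_1$ and $B_3$ are divisible by $N/2$, and $B_2$ is divisible by $N$. Hence $2N\mid B_4$.

\smallskip\noindent\emph{Step 6: the equations of order six.}
The polynomials $h_2$ and $h_4$ are divisible by $N$. So $X_2$ and $X_4$ are divisible by $N/4$, and $2835X_6\equiv h_6\pmod{N^2/8}$. The numbers $F_1,\dots,F_6$ are divisible by $N/4$, and therefore $E_0,\dots,E_5$ are odd. As $32\mid N$, equations \eqref{D} and \eqref{M} for $k=6$ reduce to
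\[[z^0]\,Eh_6+6\,[z^1]\,Fu^5\equiv0\pmod{2N},\qquad[z^1]\,Fh_6\equiv0\pmod{N^2}.\]

The first of these reads
\begin{multline*}
N+3nN+15p_2E_2+20p_3E_3+15p_4E_4+6p_5E_5\\
+6Q_1-15Q_2+20Q_3-15Q_4+6Q_5-Q_6\equiv0\pmod{2N}.
\end{multline*}
Here $p_4\equiv Q_4\equiv N\pmod{2N}$. So $2p_5$ is divisible by $N$, and $2p_5\equiv p_2+2Q_5+Q_6\pmod{2N}$. By \eqref{table},
\[2p_5/N\equiv\mu_3+\mu_6\pmod2.\]

The second reads
\[N^2+3nN^2+5p_2Q_3-5p_3Q_4+3p_4Q_5-p_5Q_6\equiv0\pmod{N^2}.\]
Since $N^2\mid p_3Q_4$, division by $N^2/2$ gives
\[\mu_1\mu_3+\mu_1+\mu_3\equiv(\mu_3+\mu_6)\mu_6\pmod2.\]
By \eqref{parity}, the right side is congruent to
\[(1+\mu_1)(1+\mu_1+\mu_3)\equiv1+\mu_1\mu_3+\mu_1+\mu_3\pmod2.\]
This is a contradiction. Hence $v\ge11$, that is, $2048\mid n+1$.
\end{proof}

\section{The case $\dim M\equiv-1\pmod{2048}$}\label{remaining}
Conjecture \ref{conj} remains open in these dimensions. The argument above still restricts a possible counterexample.

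\begin{proposition}
Let $(M,D)$ be a non-standard K\"ahler smooth compactification of a $\Z$-homology cell. Then $c_1(M)$ is divisible by $1024$, and the first Pontrjagin class of $M$ is divisible by $512$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{dichotomy} and Theorem \ref{main}. Steps 1 and 2 above hold for every $v$. Step 3 uses the assumption $v\le10$ only through the inequalities $\ell\le10$ and, when $\ell<v$, $m\le7$. If $v\ge11$ and $m\le7$, it therefore applies with $\ell=m+2$ and gives the absurd conclusion $m\ge m+1$. So $m\ge8$, and \eqref{p2} shows that $512\mid p_2$. The first Pontrjagin class is $c_1^2-2c_2=p_2x^2$.
\end{proof}

The number $2048$ reflects the precision of \eqref{K2}--\eqref{K4} and the fact that \eqref{res} was expanded only to order six. We have no reason to regard it as a natural bound, but we have not found an induction that treats all powers of two.

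\begin{question}
Let $d=1$ and $4\mid N$. Do the two identities \eqref{res}, together with the conclusion of Proposition \ref{measure}, exclude $c_1(M)=\frac N2x$ for every $N$?
\end{question}

A positive answer would complete the proof of Conjecture \ref{conj}.

\end{document}
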